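\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathbb H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tw}{\widetilde\omega}
\allowdisplaybreaks

\title{Optimal error bounds for the effective dynamics\\ of interacting impurities in a dense Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
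We consider $n$ interacting impurities in an ideal Fermi gas with large Fermi momentum $k_F$, in a large box of dimension $d\le3$. The two species are coupled by a potential $\lambda v$ with $\lambda^2=k_F^{2-d}$, where $v$ may have a Coulomb singularity. We prove that the Fermi sea stays in its ground state and that the impurities evolve with the additional pair potential $-c_d\,v*v$, up to a norm error of order $\sqrt{(|t|+\ln k_F)/k_F}$. The initial state of the impurities only needs to have bounded kinetic energy. This improves the bound $(1+|t|)(\ln k_F)^3/\sqrt{k_F}$ of Mitrouskas and Pickl and settles the case $d=1$, which they left open. For $d=2,3$ we prove a matching lower bound, so that the rate and the time scale $|t|\ll k_F$ are both optimal.
\end{abstract}

\section{Introduction and Main Result}

Particles in a quantum medium feel each other through the disturbances they leave in it. For a degenerate Fermi gas this mechanism goes back to Ruderman and Kittel \cite{RK}, and it has been observed in cold Bose--Fermi mixtures \cite{DeSalvo,Edri}. The gas does more than transmit a force, however. Since its excitation spectrum has no gap, it is shaken up when an impurity is inserted \cite{Anderson}, and it slows down an impurity that moves. A closed Schr\"odinger equation for the impurities can therefore only have a limited accuracy and a limited lifetime.

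In this article we determine this accuracy and this lifetime for a fixed number of interacting impurities in a dense ideal Fermi gas. The squared norm error turns out to consist of two parts. One is of order $k_F^{-1}\ln k_F$ and comes from the initial shake-up. The other is of order $k_F^{-1}|t|$ and comes from friction.

The decoupling of one impurity from a dense two-dimensional Fermi gas was proved by Jeblick, Mitrouskas, Petrat and Pickl \cite{JMPP}, and two impurities were treated in \cite{JMP}. The closest earlier result is due to Mitrouskas and Pickl \cite{MP}. For $n$ impurities in dimension $d=2,3$ they derive an effective pair interaction with norm error $C(1+|t|)(\ln k_F)^3k_F^{-1/2}$. Later works address other regimes. Hoang and Pickl \cite{HP} study one impurity on a fixed torus at stronger coupling and for short times. C\'ardenas, Miller, Mitrouskas and Pavlovi\'c \cite{CMMP} analyze the low-lying spectrum of Bose--Fermi mixtures on a fixed three-dimensional torus, and identify the induced potential as a multiple of $v*v$. Sch\"on \cite{Schoen} adds a weak interaction between the fermions.

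We keep the model and the hypotheses of \cite{MP} and improve its main theorem in four respects. (i) The error is reduced to $C\sqrt{(|t|+\ln k_F)/k_F}$, which extends the range of validity from $|t|\ll\sqrt{k_F}(\ln k_F)^{-3}$ to $|t|\ll k_F$. (ii) The result holds also for $d=1$, as anticipated in \cite[Remark 1.3]{MP}. (iii) On this whole time range the induced potential can be taken independent of $k_F$. (iv) The bound is optimal for $d=2,3$, whatever effective $n$-body dynamics one uses.

Sections \ref{sec:model} and \ref{sec:eff} describe the two dynamics, and Section \ref{sec:results} contains the results. They are proved in Section \ref{sec:proofs}, with some estimates on momentum sums deferred to Appendix A.

\subsection{The model}\label{sec:model}

Let $d\in\{1,2,3\}$ and let $\Lambda=[0,L]^d$ carry periodic boundary conditions. All momentum sums run over $(2\pi/L)\mathbb Z^d$. Given $k_F$, let $B_F$ be the set of lattice momenta with $|k|\le k_F$, and let $N=|B_F|$. On $\mathscr H_n\otimes\mathscr H_N^-=L^2(\Lambda)^{\otimes n}\otimes\bigwedge^NL^2(\Lambda)$ we consider
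\begin{align}
H=h_n^0+\sum_{j=1}^N(-\Delta_{x_j})+\lambda\sum_{i=1}^n\sum_{j=1}^Nv_L(y_i-x_j),\qquad
h_n^0=\sum_{i=1}^n(-\Delta_{y_i})+\sum_{i<j}w(y_i-y_j),
\end{align}
with $\lambda^2=k_F^{2-d}$. The assumptions are those of \cite{MP}.
\begin{itemize}
\item[(A$w$)] $w$ is real and even, and $w^2\le c(1-\Delta)$ on $L^2(\Lambda)$ for some $c<1$.
\item[(A$v$)] $v_L(x)=L^{-d}\sum_q\widehat v(q)e^{iq\cdot x}$, where $\widehat v:\mathbb R^d\to\mathbb R$ is radial, independent of $L$, and satisfies $|\widehat v(q)|\le(q^2+R)^{-1}$ for some $R>0$.
\end{itemize}
The Fermi sea $\Omega_0$ is the Slater determinant of the plane waves with momenta in $B_F$. We study
\begin{align}\label{eq:initial}
\Psi(t)=e^{-iHt}\,\xi_0\otimes\Omega_0,\qquad\|\xi_0\|=1,\qquad\sum_{i=1}^n\|\nabla_{y_i}\xi_0\|^2\le E_{\rm kin}.
\end{align}
The state $\xi_0$ may depend on $k_F$ and $L$, but the constant $E_{\rm kin}$ may not.

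\subsection{Effective $n$-body model}\label{sec:eff}

Let $E(k_F,L)=\sum_{k\in B_F}k^2+n\lambda\widehat v(0)NL^{-d}$. The effective Hamiltonian is
\begin{align}
\boxed{\quad h_n=h_n^0-W,\qquad W=c_d\sum_{i<j}(v_L*v_L)(y_i-y_j)+n\Sigma,\quad}
\end{align}
where $*$ is the convolution on the torus and $c_d=\frac1{2\pi},\frac1{4\pi},\frac1{4\pi^2}$ for $d=1,2,3$. The number $c_d$ is $\lambda^2$ times the density of states at the Fermi energy. The constant
\begin{align}
\Sigma=\frac{\lambda^2}{(2\pi L)^d}\sum_{q\ne0}|\widehat v(q)|^2\int_{|k|\le k_F<|k+q|}\frac{\D^dk}{(k+q)^2-k^2+q^2}
\end{align}
accounts for the self-energy of one impurity. It is uniformly bounded and only contributes a phase.

\subsection{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$, $n\ge1$ and $\lambda^2=k_F^{2-d}$. Assume \textnormal{(A$w$)}, \textnormal{(A$v$)} and \eqref{eq:initial}. There is a constant $C=C(n,R,E_{\rm kin})$ such that
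\begin{align}\label{eq:main}
\boxed{\quad\limsup_{L\to\infty}\big\|\Psi(t)-e^{-ih_nt}\xi_0\otimes e^{-iE(k_F,L)t}\Omega_0\big\|\le C\sqrt{\frac{|t|+\ln k_F}{k_F}}\quad}
\end{align}
for all $k_F\ge2$ and $t\in\mathbb R$.
\end{theorem}

\noindent\textbf{Remarks.} 1.1. The proof gives the bound for all $L$ above a threshold that does not depend on $t$ or $\xi_0$. Weaker couplings are included, since a factor of modulus at most one can be absorbed into $\widehat v$.\medskip

\noindent1.2. In place of $W$, the argument of \cite{MP} leads to the $k_F$-dependent potential
\begin{align*}
W^{\rm MP}=\frac{\lambda^2}{(2\pi L)^d}\sum_{i,j=1}^n\sum_{q\ne0}|\widehat v(q)|^2e^{iq\cdot(y_i-y_j)}\int_{|k|\le k_F<|k+q|}\frac{\D^dk}{(k+q)^2-k^2+q^2+1},
\end{align*}
written here in periodic form.\footnote{This normalization is dictated by the second-order term computed in the proof in \cite{MP}. The formula displayed there has a different numerical prefactor and counts each pair $i\ne j$ once rather than twice.} We show in Appendix A that $|W-W^{\rm MP}|\le C(\ln k_F)^2/k_F$. Hence \eqref{eq:main} holds also for $h_n^0-W^{\rm MP}$ if one adds $C|t|(\ln k_F)^2/k_F$ on the right. This still improves the bound of \cite{MP} for every $t$.\medskip

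The second result shows that \eqref{eq:main} cannot be improved by a better choice of the effective dynamics. It concerns the distance from all states with an unperturbed Fermi sea,
\[
\mathcal D(t)=\sup_{0\le s\le t}\ \inf_{\xi\in\mathscr H_n}\|\Psi(s)-\xi\otimes\Omega_0\|.
\]

\begin{proposition}\label{prop:lower}
In the setting of Theorem \ref{thm:main}, suppose that $|\widehat v(q)|\ge(1+R)^{-1}$ for $|q|\le1$. There are constants $c=c(n,R,E_{\rm kin})>0$ and $c_*=c_*(n,R)>0$ such that the following holds for all large $k_F$.
\begin{itemize}
\item[\textnormal{(a)}] For $d\in\{1,2,3\}$ and every $\xi_0$ as in \eqref{eq:initial}, $\liminf_{L\to\infty}\mathcal D(1)\ge c\sqrt{(\ln k_F)/k_F}$.
\item[\textnormal{(b)}] Let $d\in\{2,3\}$, and suppose that for some $P\in\mathbb R^d$
\begin{align}\label{eq:boost}
1+\sum_{i=1}^n\|(-i\nabla_{y_i}-P)\xi_0\|^2\le c_*|P|^2.
\end{align}
Then, for all $t\ge1$,
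\begin{align}
\boxed{\quad\liminf_{L\to\infty}\mathcal D(t)\ge c\min\bigg\{1,\sqrt{\frac{t+\ln k_F}{k_F}}\bigg\}.\quad}
\end{align}
\end{itemize}
\end{proposition}

Any state of bounded kinetic energy satisfies \eqref{eq:boost} after a sufficiently large boost that is independent of $k_F$. For $d=1$ the proposition shows that the rate in \eqref{eq:main} is optimal on bounded time intervals. We do not claim that the dependence on $t$ is optimal in that dimension.\medskip

We end this section with an outline of the proof. By energy conservation, a perturbation that is form bounded by $k_F^{-1}$ times the energy changes the evolution by $O(\sqrt{|t|/k_F})$. Up to such perturbations, a unitary transformation of Schrieffer--Wolff type \cite{SW} removes the creation of particle-hole pairs completely for $d=1$. For $d=2$ it removes a singular part of the pair spectrum.

For $d=2,3$ the remaining pairs are resonant with the motion of the impurities. In place of the finite expansion in time used in \cite{MP}, we solve the resolvent equation at distance $\eta\approx1/t$ from the real axis by iterated Schur complements in the number $m$ of pairs. Such a hierarchy is used in another context in \cite{LQSY}. Each step needs only a second-order estimate. That estimate has to be free of logarithms near the energy shell, and it cannot rely on spectral information about the interacting operator $h_n$. We compensate the growth of its constant with $m$ by an artificial damping $\eta m^4$, an idea modeled on the partial time integration of \cite{EY,LS}. The resulting resolvent bound is linear in the energy, which is why bounded kinetic energy suffices. It also identifies the leading correction, and this gives Proposition \ref{prop:lower}(b).

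\section{Proofs}\label{sec:proofs}

We abbreviate
\[
\kappa=k_F,\qquad\alpha=\kappa^{-1},\qquad\ell=\ln\kappa,\qquad\delta=\kappa^{-6},\qquad q_0=\kappa^{-16},\qquad\la q\ra=(1+q^2)^{1/2}.
\]
Since \eqref{eq:main} is trivial for bounded $\kappa$, we take $\kappa$ large, and then $L$ large depending on $\kappa$. By complex conjugation it suffices to consider $t\ge0$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and $R$, and on $E_{\rm kin}$ when the initial state is involved. We write $h=h_n$, $\xi(t)=e^{-iht}\xi_0$, $p_j=-i\nabla_{y_j}$, $p^2=\sum_jp_j^2$ and $J\xi=\xi\otimes\Omega_0$.

For a sesquilinear form $F$ and an operator $M\ge0$, the notation $F\prec M$ means
\[
|\la\phi,F\psi\ra|\le\|M^{1/2}\phi\|\,\|M^{1/2}\psi\|\qquad\text{for all }\phi,\psi.
\]
Such bounds can be added. For symmetric $F$ the relation is equivalent to $\pm F\le M$.

\subsection{Second quantization}

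Let $a_k$ annihilate a fermion of momentum $k$. Put $c_k=a_k$ for $k\notin B_F$ and $c_k=a_k^*$ for $k\in B_F$, so that $c_k\Omega_0=0$. With $\ve_k=|k^2-\kappa^2|$ define
\[
T=\sum_k\ve_kc_k^*c_k,\qquad\cN=\frac12\sum_kc_k^*c_k,\qquad T_\delta=T+2\delta\cN,\qquad K=1+p^2+T_\delta.
\]
A \emph{pair} is an element $\nu=(l,k)$ of $B_F^c\times B_F$. Its momentum is $q=l-k$, its energy is $\omega=l^2-k^2=\ve_l+\ve_k$, and it is annihilated by $b_\nu=c_kc_l$. On $\mathscr H_N^-$ we have $\sum_\nu b_\nu^*b_\nu=\cN^2$. We call $\{\cN=m\}$ the $m$-pair sector.

For a matrix $a=(a_{lk})$, possibly depending on $y=(y_1,\dots,y_n)$, let $\dG(a)=\sum a_{lk}a_l^*a_k$ and $\no{\dG(a)}=\dG(a)-\sum_{k\in B_F}a_{kk}$. Then $H-E(k_F,L)=h_n^0+T+\dG(u)$, where
\[
u_{lk}=\lambda L^{-d}\,\widehat v(l-k)\,\rho_{l-k}\,\one(l\ne k),\qquad\rho_q=\sum_{j=1}^ne^{-iq\cdot y_j}.
\]
It is convenient to open a tiny gap and to work with
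\[
\HH=h_n^0+T_\delta+\dG(u),\qquad\Phi(t)=e^{-i\HH t}J\xi_0-J\xi(t).
\]
The part of $\dG(u)$ that lowers $\cN$ is bounded by $(\sum_\nu|u_{lk}|^2)^{1/2}\cN^{1/2}\lesssim\kappa\cN^{1/2}$. Hence the expectation of $\cN$ is $O(\kappa^2t^2)$ along both evolutions. Differentiating their scalar product gives
\begin{align}\label{eq:gap}
\|e^{iE(k_F,L)t}\Psi(t)-e^{-i\HH t}J\xi_0\|^2\lesssim\delta\kappa^2t^3\le\alpha\qquad(0\le t\le\kappa).
\end{align}
As \eqref{eq:main} is trivial for $t\ge\kappa$, Theorem \ref{thm:main} will follow from
\begin{align}\label{eq:goal}
\|\Phi(t)\|^2\lesssim\alpha(t+\ell)\qquad(t\ge0).
\end{align}

We shall use two elementary estimates. The first is
\begin{align}\label{eq:HS}
\no{\dG(a)}=A_1+A_2^*,\qquad\|A_i\psi\|\le\|a\|_*\|T_\delta^{1/2}\psi\|,\qquad\|a\|_*^2=\sum_{l,k}\frac{\sup_y|a_{lk}|^2}{\max(\ve_l,\ve_k)+\delta}.
\end{align}
To see this, select in each monomial the index of larger energy, breaking ties arbitrarily. Put the monomial into $A_1$ if that index carries an annihilator $c$ or if $l=k$, and into $A_2^*$ otherwise. Then $A_i=\sum_kO_kc_k$, where $O_k$ is a linear combination of the $a_l$, or of the $a_l^*$, with $\ve_l\le\ve_k$. The norm of $O_k$ is the Euclidean norm of its coefficients, so \eqref{eq:HS} follows from the Cauchy--Schwarz inequality. This splitting commutes with derivatives in $y$.

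The second estimate is Schur's test. If $X_{lk}=X_{kl}\ge0$ and $f_k>0$, then
\begin{align}\label{eq:Schur}
\sum_{l,k}X_{lk}\|c_l\phi\|\|c_k\psi\|\le\Big(\sup_k\sum_l\frac{X_{lk}}{f_l}\Big)\Big(\sum_kf_k\|c_k\phi\|^2\Big)^{1/2}\Big(\sum_kf_k\|c_k\psi\|^2\Big)^{1/2}.
\end{align}

\subsection{Preliminary bounds}

The lemmas of this section are proved in Appendix A. Let $\varphi(q)=\la q\ra^{-2}$ for $d=2,3$ and $\varphi(q)=\la q\ra^{-5/4}$ for $d=1$. Part (b) of the first lemma is an elementary relative of the positive density Lieb--Thirring inequality \cite{FLLS}.

\begin{lemma}\label{lem:form}
\textnormal{(a)} For $d=2,3$ and $x\ge1$,
\[
\sup_k|\lambda|L^{-d}\sum_{l:\,\ve_l\le x}\varphi(l-k)\lesssim\min\{\alpha x,(\alpha x)^{3/4}\}.
\]
\textnormal{(b)} Let $d\le3$ and $|a_{lk}|\le|\lambda|L^{-d}\varphi(l-k)$. Then
\[
|\la\phi,\no{\dG(a)}\psi\ra|\lesssim\|\phi\|\|T_\delta^{1/2}\psi\|+\|T_\delta^{1/2}\phi\|\|\psi\|+\alpha^{1/2}\|T_\delta^{1/2}\phi\|\|T_\delta^{1/2}\psi\|.
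\]
\end{lemma}

For $q\ne0$ let $\sigma_q(I)$ be $\lambda^2L^{-d}$ times the number of pairs with momentum $q$ and energy in $I$. If $I$ is an interval, this counts lattice points in the difference of two nested convex subsets of the Fermi ball. Therefore, at fixed $\kappa$ and uniformly in $q$ and $I$,
\begin{align}\label{eq:lattice}
\sigma_q(I)=\int_IS(q,\omega)\,\D\omega+O_\kappa(L^{-1}).
\end{align}
Here, with $r_\pm=(\omega\pm q^2)/(2|q|)$ and $\mathsf b_d=1,2,\pi$ for $d=1,2,3$,
\begin{align}\label{eq:S}
S(q,\omega)=\frac{\lambda^2\mathsf b_d}{2(2\pi)^d|q|}\Big[(\kappa^2-r_-^2)_+^{\frac{d-1}2}-(\kappa^2-r_+^2)_+^{\frac{d-1}2}\Big]\qquad(\omega>0),
\end{align}
and $x_+^0=\one(x>0)$. Indeed, $r_-$ and $r_+$ are the components of $k$ and $l$ along $q$. The total mass is $\int S\,\D\omega\lesssim\kappa|q|$, so $\sigma_q(\mathbb R)\lesssim\kappa|q|$ for $|q|\ge q_0$. Since $r_+^2-r_-^2=\omega$, we also have
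\begin{align}\label{eq:ohmic}
S\asymp\frac{\alpha\omega}{|q|},\qquad|\partial_\omega S|\lesssim\frac\alpha{|q|}\qquad\text{if }d\in\{2,3\},\ |q|\le\kappa/2,\ \omega\le\kappa|q|.
\end{align}

Next we select the transitions that will be removed by a unitary transformation. Fix an even Lipschitz function $\chi_0:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $(-1,1)$. For $l\ne k$ set
\[
\chi_{lk}=\chi_0\Big(\frac{l^2-k^2}{\kappa|l-k|}\Big)
\]
in the following two cases: if $d=1$; and if $d=2$, $|l-k|\le1$ and exactly one of $l,k$ lies in $B_F$. In all other cases, in particular for $d=3$, set $\chi_{lk}=0$. For $\tau\in[0,1]$ let
\[
u^\tau_{lk}=\one(|l-k|\ge q_0)(1-\tau\chi_{lk})u_{lk},\qquad W_\tau=\sum_\nu(2\tau\chi_{lk}-\tau^2\chi_{lk}^2)\frac{|u^0_{lk}|^2}\omega.
\]
Then $0\le W_\tau\lesssim1$, because $\omega\ge\kappa|q|/2$ in this sum. On pairs, $g=\one(|q|\ge q_0)(1-\chi_{lk})$ is a function of $|q|$ and $\omega$. We write
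\[
\int_qF=L^{-d}\sum_{q\ne0}|\widehat v(q)|^2F(q),\qquad\int F\,\D\mu=\int_q\int g^2F(q,\omega)\,\D\sigma_q(\omega).
\]
The measure $\mu$ is invariant under $q\mapsto-q$. Finally let $\beta=1+|q|^{-1}$ for $d=2$ and $\beta=|q|^{-1}$ for $d=3$. By (A$v$), for fixed $0\le b<1$,
\begin{align}\label{eq:beta}
\int_q\beta\la q\ra\lesssim1,\qquad\int_q\beta^b\la q\ra^{2b}\lesssim1.
\end{align}

\begin{lemma}\label{lem:pairs}
Let $d\in\{2,3\}$. For fixed $0\le b<1$ and all $x\ge1$,
\begin{align}\label{eq:hard}
\int_{\omega\ge1}\frac{\D\sigma_q}{\omega^{1+b}}\lesssim(\alpha\beta)^b,\qquad\int_{\omega\ge1}\frac{\D\sigma_q}{\omega^2}\lesssim\alpha\ell(1+\beta),\qquad\int_{\omega\ge x}\frac{\D\sigma_q}{\omega(\omega+q^2)^2}\lesssim\frac{\alpha\beta}{x+q^2}.
\end{align}
For $1\le x\le4\kappa/\ell$ and $\alpha\le\eta\le x$,
\begin{gather}
\int_{\omega\le x}g^2\,\D\sigma_q\lesssim\alpha\beta x^2,\qquad\sup_{a\in\mathbb R}\int_{\omega\le x}\frac{\eta\,g^2\,\D\sigma_q}{(\omega-a)^2+\eta^2}\lesssim\alpha\beta x,\label{eq:soft}\\
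\int_q\ \sup_{a\in\mathbb R}\Big|\int\frac{(1-\chi_0(\omega/x))\,g^2\,\D\sigma_q}{\omega-a-i\eta}\Big|\lesssim\alpha x.\label{eq:PV}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:W}
For $d=1$ we have $|W-W_1|\lesssim\alpha$ and $\int(\omega+\delta)^{-1}\D\mu\lesssim\alpha^2$. For $d=2,3$ and $x\ge1$,
\[
\Big|W-W_1-\int\chi_0(\omega/x)\,Y\,\D\mu\Big|\lesssim\alpha x,\qquad\text{where}\quad Y=\frac{|\rho_q|^2-n}\omega+\frac n{\omega+q^2}.
\]
\end{lemma}

The last lemma is a form of Kronig's identity \cite{Kronig}.

\begin{lemma}\label{lem:Kronig}
Let $d=1$ and $\varrho_q^\pm=\sum_{k>0}a^*_{\pm k}a_{\pm(k+q)}$. Then $L^{-1}\sum_{q>0}\|\varrho_q^\pm\psi\|^2\le\alpha\|T^{1/2}\psi\|^2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

Call a self-adjoint operator $A$ \emph{admissible} if it has the form domain of $K$ and $K\lesssim A+C\lesssim K$ for some $C\lesssim1$. By (A$w$) and Lemma \ref{lem:form}(b), $\HH$ is admissible, and so are the form sums
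\[
\HH_\tau=h_n^0-W_\tau+T_\delta+\dG(u^\tau)\qquad(0\le\tau\le1).
\]
If $A$ and $A'$ are admissible and $A-A'\prec C\alpha K$, then
\begin{align}\label{eq:compare}
\|e^{-iAt}\psi-e^{-iA't}\psi\|^2\lesssim\alpha t\,\|K^{1/2}\psi\|^2.
\end{align}
Indeed, by energy conservation the time derivative of $\la e^{-iAt}\psi,e^{-iA't}\psi\ra$ is $O(\alpha\|K^{1/2}\psi\|^2)$.

\paragraph{Step 1. A unitary transformation.}
Let $\cS=\dG(s)$ with $s_{lk}=\chi_{lk}u^0_{lk}/(l^2-k^2)$, where $s_{lk}=0$ if $\chi_{lk}=0$. This operator is anti-self-adjoint. At fixed $L$ it is bounded, and so are its commutators with the momenta of all particles. Hence it is also bounded on the form domain of $K$. For $d=3$ it vanishes. From $\sigma_q(\mathbb R)\lesssim\kappa|q|$ we get
\begin{align}\label{eq:layer}
\|(e^{\pm\cS}-1)J\|^2\le\|\cS J\|^2\lesssim\int_q\frac{\alpha\,\one(|q|\ge q_0)}{|q|}\lesssim\begin{cases}\alpha\ell&(d=1),\\ \alpha&(d=2,3).\end{cases}
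\end{align}

\begin{lemma}\label{lem:dress}
The operator $\widetilde\HH=e^{-\cS}\HH_1e^{\cS}$ is admissible, and $\widetilde\HH-\HH\prec C\alpha K$.
\end{lemma}

\begin{proof}
The operator norm of $u-u^0$ and the Hilbert--Schmidt norm of its particle-hole block are $O(\kappa q_0^{1/2})$. Thus $\pm(\HH-\HH_0)\lesssim\kappa^{-7}(1+\cN)\lesssim\alpha K$. This proves the lemma for $d=3$.

For $d=1,2$ we use
\[
[T,\cS]=\dG(u^0-u^1),\qquad\sum_{k\in B_F}[u^\tau,s]_{kk}=2\sum_\nu\chi_{lk}(1-\tau\chi_{lk})\frac{|u^0_{lk}|^2}\omega=\partial_\tau W_\tau.
\]
They imply $\partial_\tau(e^{-\tau\cS}\HH_\tau e^{\tau\cS})=e^{-\tau\cS}\,\Xi_\tau\,e^{\tau\cS}$ in the sense of forms, with
\[
\Xi_\tau=2\delta[\cN,\cS]+\no{\dG([u^\tau,s])}+[p^2,\cS].
\]
By Gr\"onwall's inequality and the admissibility of $\HH_\tau$, it suffices to show $\Xi_\tau\prec C\alpha K$. For the first term this follows from \eqref{eq:HS}: by the computation in \eqref{eq:layer}, its matrix has $\|\cdot\|_*\lesssim\delta^{1/2}$.

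For the second term it suffices, by Lemma \ref{lem:form}(b), to show
\begin{align}\label{eq:comm}
|[u^\tau,s]_{lk}|\lesssim\alpha|\lambda|L^{-d}\varphi(l-k).
\end{align}
For $d=2$ this follows from $|s_{k+q,k}|\lesssim\alpha L^{-2}|q|^{-1}\one(|q|\le1)$. For $d=1$ we have
\[
s_{lk}=\frac{u^0_{lk}}{\kappa(l-k)}\,\varsigma\Big(\frac{l+k}\kappa\Big),\qquad\varsigma(x)=\frac{\chi_0(x)}x,
\]
and $\varsigma$ is bounded and Lipschitz. Consider the terms of $(u^\tau s)_{lk}$ and $(su^\tau)_{lk}$ in which $s$ transfers the momentum $q_1$ and $u^\tau$ transfers $q_2=l-k-q_1$. They differ only in the arguments of $\varsigma$ and $\chi_0$, which lie within $\alpha(|q_1|+|q_2|)$ of $\alpha(l+k)$. The difference therefore gains a factor $\min\{1,\alpha(|q_1|+|q_2|)\}\lesssim(\alpha\la q_1\ra\la q_2\ra)^{3/4}$. Hence
\[
|[u^\tau,s]_{lk}|\lesssim\alpha^{3/4}L^{-2}\sum_{|q_1|\ge q_0}\frac{\varphi(q_1)\varphi(l-k-q_1)}{|q_1|}\lesssim\alpha^{3/4}\ell\,L^{-1}\varphi(l-k),
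\]
which implies \eqref{eq:comm} because $\alpha|\lambda|=\alpha^{1/2}$.

For the third term we use $[p_j^2,A]=2p_j\cdot[p_j,A]-[p_j,[p_j,A]]$. It suffices to write $\cS$ as a sum of finitely many operators $A$, and adjoints of such operators, with
\begin{align}\label{eq:derivs}
\|(\partial A)\psi\|\lesssim\alpha\|T_\delta^{1/2}\psi\|\qquad\text{for every $y$-derivative $\partial$ of order one or two.}
\end{align}
For $d=2$ this follows from \eqref{eq:HS}, since $\|\partial s\|_*^2\lesssim\int_qq^2\,\kappa|q|\,(\kappa|q|)^{-3}\lesssim\alpha^2$.

For $d=1$ write $s=s'+s''$, where $s'_{lk}=\pm u^0_{lk}/(2\kappa(l-k))$ if $\pm l>0$ and $\pm k>0$, and $s'_{lk}=0$ otherwise. Then $\dG(s')=A-A^*$ with $A=\sum_\pm\sum_{q>0}r_q^\pm(y)\varrho_q^\pm$ and $|\partial r_q^\pm|\lesssim\alpha^{1/2}L^{-1}\la q\ra^{-1}$. Lemma \ref{lem:Kronig} and the Cauchy--Schwarz inequality give \eqref{eq:derivs} for this $A$. To treat $s''$, note that $\varsigma(\pm2)=\pm\frac12$, that $\varsigma=0$ on $[-\frac12,\frac12]$, and that $||k|-\kappa|\le\alpha\ve_k$. Thus
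\[
|\partial s''_{lk}|\lesssim\alpha^{1/2}L^{-1}\la l-k\ra^{-1}\min\{1,\alpha^2\max(\ve_l,\ve_k)\}.
\]
It follows that $\|\partial s''\|_*^2\lesssim\alpha L^{-1}\sum_k\max(\kappa^2,\ve_k)^{-1}\lesssim\alpha^2$, and \eqref{eq:HS} applies.
\end{proof}

Let $\Phi_1(t)=e^{-i\HH_1t}J-Je^{-iht}$. Lemma \ref{lem:dress}, \eqref{eq:compare} and \eqref{eq:layer} reduce \eqref{eq:goal} to
\begin{align}\label{eq:goal1}
\|\Phi_1(t)\xi_0\|^2\lesssim\alpha(t+\ell).
\end{align}
Write $\dG(u^1)=B^*+B+D$, where $B^*=\sum_\nu G_\nu b_\nu^*$ with $G_\nu=u^1_{lk}$, and $D$ conserves $\cN$. Then
\begin{align}
\HH_1=h+T+U+B+B^*,\qquad U=W-W_1+2\delta\cN+D.
\end{align}
For $d=1$, Lemma \ref{lem:W} and \eqref{eq:HS} give $W-W_1+B+B^*\prec C\alpha K$. Since $(h+T_\delta+D)J=Jh$, another application of \eqref{eq:compare} proves \eqref{eq:goal1}. This completes the case $d=1$. In Steps 2 to 4 we assume $d\in\{2,3\}$.

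\paragraph{Step 2. The second-order estimate.}
Choose $C_1\ge1$ with $h\ge p^2/2-C_1$. For $E\in\mathbb R$ put $\cE=C_1+|E|$ and $\gamma=\alpha\cE$, and assume $\gamma\le1/\ell$. Define the commuting operators
\begin{gather*}
X=h+T-E,\qquad K_E=X+2\cE,\qquad\Pi=\one(|X|\le\gamma^{1/8}\cE),\\
M=\alpha K_E+(\alpha K_E)^{3/4}(1-\Pi).
\end{gather*}
We have $X\ge T-\cE$, $|X|\le K_E\asymp p^2+T+\cE$ and $M\ge\gamma$. On the range of $1-\Pi$ we have $|X|\ge\gamma^{1/8}K_E/3$. Consequently
\begin{align}\label{eq:M}
M\Pi\le3\gamma,\qquad M|X|^{-1}(1-\Pi)\lesssim\alpha^{5/8},\qquad MX^{-2}(1-\Pi)\lesssim\gamma^{1/2}\cE^{-2}.
\end{align}

\begin{lemma}\label{lem:second}
Let $\gamma\le\eta\le\cE/\ell$ and $\cR=(X-i\eta)^{-1}$. There is $C_0=C_0(n,R)$ such that $\|M\cR\|\le C_0(\gamma/\eta+\alpha^{5/8})$ and, on the $m$-pair sector,
\begin{align}
\|\cR B^*\psi\|^2&\le C_0(m+1)^2\,\gamma\eta^{-1}\|\psi\|^2,\label{eq:RB}\\
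\|M^{1/2}\cR B^*\psi\|^2&\le C_0(m+1)^2\,\gamma\,\|\psi\|^2,\label{eq:MRB}\\
U-B\cR B^*&\prec C_0(m+1)^2M.\label{eq:BRB}
\end{align}
The left sides of \eqref{eq:RB} and \eqref{eq:MRB} are unchanged if $\cR$ is replaced by $\cR^*$.
\end{lemma}

\begin{proof}
The bound on $\|M\cR\|$ follows from \eqref{eq:M}. Let $\cR_x=(X+x-i\eta)^{-1}$, defined on the whole Fock space. Then $\cR_xc_k^*=c_k^*\cR_{x+\ve_k}$, and
\begin{align}\label{eq:Rx}
\|\cR_x\|\le1/\gamma\quad(x\ge0),\qquad\|\cR_x\|\le2/x\quad(x\ge2\cE).
\end{align}
For $m$-pair states $\phi_\nu$ one has $\|\sum b_\nu^*\phi_\nu\|^2\le(m+1)^2\sum\|\phi_\nu\|^2$. So $\|\cR B^*\psi\|^2\le(m+1)^2\int\|\cR_\omega\rho_q\psi\|^2\D\mu$. By the spectral theorem and \eqref{eq:soft}, the region $\omega\le2\cE$ contributes $O(\gamma/\eta)\|\psi\|^2$ to this integral. By \eqref{eq:hard} the rest is $O(\alpha\ell)\|\psi\|^2$, and $\alpha\ell\le\gamma/\eta$. This proves \eqref{eq:RB}.

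The part of \eqref{eq:MRB} in the range of $\Pi$ follows from \eqref{eq:RB} and \eqref{eq:M}. For the other part note that $|X|\gtrsim K_E$ where $T>4\cE$. Thus $MX^{-2}(1-\Pi)\lesssim\zeta(T)$ with the decreasing function
\[
\zeta(x)=\gamma^{1/2}\cE^{-2}\one(x\le4\cE)+\alpha(x+\cE)^{-1}+\alpha^{3/4}(x+\cE)^{-5/4}.
\]
As before $\|\zeta(T)^{1/2}B^*\psi\|^2\lesssim(m+1)^2\|\psi\|^2\int\zeta(\omega)\D\mu$, and the integral is $O(\alpha)$ by Lemma \ref{lem:pairs}. This proves \eqref{eq:MRB}.

For \eqref{eq:BRB}, normal ordering gives
\begin{subequations}
\begin{align}
\la\phi,B\cR B^*\psi\ra={}&\int\la\rho_q\phi,\cR_\omega\rho_q\psi\ra\,\D\mu\label{eq:direct}\\
&-\sum_{k,l,l'}\la G_{lk}c_{l'}\phi,\cR_{\ve_k+\ve_l+\ve_{l'}}G_{l'k}c_l\psi\ra\label{eq:Pauli1}\\
&-\sum_{l,k,k'}\la G_{lk}c_{k'}\phi,\cR_{\ve_l+\ve_k+\ve_{k'}}G_{lk'}c_k\psi\ra\label{eq:Pauli2}\\
&+\sum_{\nu,\nu'}\la G_\nu b_{\nu'}\phi,\cR_{\omega+\omega'}G_{\nu'}b_\nu\psi\ra,\label{eq:exchange}
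\end{align}
\end{subequations}
where $l,l'\notin B_F$ and $k,k'\in B_F$. The first line will cancel $W-W_1$. All other contributions are estimated separately.

\medskip\noindent\textbf{Terms $2\delta\cN$, $D$, \eqref{eq:Pauli1} and \eqref{eq:Pauli2}.}
Clearly $2\delta\cN\le2mM$. The increasing function
\[
f(x)=\gamma+\alpha x+(\alpha x)^{3/4}\one(x>4\cE)
\]
satisfies $f(T)\le M$. On the $m$-pair sector it follows that
\begin{align}\label{eq:f}
\sum_kf(\ve_k)c_k^*c_k\le2mM,\qquad\sum_\nu f(\omega)b_\nu^*b_\nu\le m^2M.
\end{align}
Apply Lemma \ref{lem:form}(a) with $x=4\cE$ and on dyadic shells above this value. The sum over the shells is geometric on both sides of $x=\kappa$, and we obtain
\begin{align}\label{eq:fsum}
\sup_k|\lambda|L^{-d}\sum_l\frac{\varphi(l-k)}{f(\ve_l)}\lesssim1.
\end{align}
Now \eqref{eq:Schur} gives $D\prec CmM$. In \eqref{eq:Pauli1} the resolvent has norm $O(1/f(\ve_k))$ by \eqref{eq:Rx}. We apply \eqref{eq:Schur} to the matrix $\lambda^2L^{-2d}\sum_k\varphi(l-k)\varphi(l'-k)/f(\ve_k)$ and use \eqref{eq:fsum} twice. This shows that \eqref{eq:Pauli1} is $\prec CmM$. The same argument applies to \eqref{eq:Pauli2}.

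\medskip\noindent\textbf{Term \eqref{eq:exchange}.}
If $\max(\omega,\omega')>2\cE$, then $\|\cR_{\omega+\omega'}\|\lesssim(\omega+\cE)^{-1/2}(\omega'+\cE)^{-1/2}$. The bound for these terms factorizes, and by \eqref{eq:f}
\[
\sum_\nu\frac{\|G_\nu\|\|b_\nu\psi\|}{(\omega+\cE)^{1/2}}\lesssim\Big(\int\frac{\D\mu}{(\omega+\cE)f(\omega)}\Big)^{1/2}m\|M^{1/2}\psi\|\lesssim m\|M^{1/2}\psi\|.
\]
Here we used \eqref{eq:soft} for $\omega\le4\cE$, and \eqref{eq:hard} with $b=3/4$ otherwise.

For $\omega,\omega'\le2\cE$ absolute values would cost a logarithm, so we use a smoothing estimate in the spirit of \cite{Kato}. Put $\psi_q(\tau)=|\lambda|L^{-d/2}\sum_\nu g\,e^{-i\tau\omega}b_\nu\psi$, summed over the pairs with momentum $q$ and energy at most $2\cE$. The Fourier transform of $e^{-\eta|\tau|}$ is $2\eta/(\omega^2+\eta^2)$. Expanding the square and using Schur's test and \eqref{eq:soft}, we find
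\[
\int_{\mathbb R}e^{-\eta|\tau|}\|\psi_q(\tau)\|^2\D\tau\lesssim\gamma\beta(q)\sum_{\nu:\,l-k=q}\|b_\nu\psi\|^2.
\]
Since $\cR_x=i\int_0^\infty e^{-i\tau(X+x)-\eta\tau}\D\tau$, the terms in question add up to
\[
iL^{-d}\sum_{q,q'}\widehat v(q)\widehat v(q')\int_0^\infty e^{-\eta\tau}\la\rho_q\phi_{q'}(-\tau),e^{-i\tau X}\rho_{q'}\psi_q(\tau)\ra\,\D\tau.
\]
The Cauchy--Schwarz inequality, first in $\tau$ and then in $q$ and $q'$, bounds this by $C\gamma m^2\|\phi\|\|\psi\|\int_q\beta$. Thus \eqref{eq:exchange} is $\prec Cm^2M$.

\medskip\noindent\textbf{Term \eqref{eq:direct}.}
Let $\D\mu_>=\chi_0(\omega/4\cE)\D\mu$, which is supported in $\omega\ge2\cE$. By \eqref{eq:PV} and the spectral theorem, $\mu-\mu_>$ contributes an operator of norm $O(\gamma)$. In view of Lemma \ref{lem:W} it remains to show
\begin{align}\label{eq:F}
F:=\int(\rho_q^*\cR_\omega\rho_q-Y)\,\D\mu_>\prec CM.
\end{align}
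We decompose $\phi$ and $\psi$ with $\Pi$ and $1-\Pi$. Write $e_j=e^{-iq\cdot y_j}$ and $\tw=\omega+q^2$.

The integrand equals $\rho_q^*(\cR_\omega-\omega^{-1})\rho_q+nq^2/(\omega\tw)$. For $\omega\ge2\cE$ we have
\[
|\cR_\omega-\omega^{-1}|\lesssim\omega^{-1}\min\{1,K_E/\omega\}\le\omega^{-15/8}K_E^{7/8},\qquad\frac{q^2}{\omega\tw}\le\omega^{-15/8}|q|^{7/4}.
\]
Moreover $e_j^*K_Ee_j\lesssim\la q\ra^2K_E$. By operator monotonicity, $\|K_E^a\rho_q\psi\|\lesssim\la q\ra^{2a}\|K_E^a\psi\|$ for $0\le a\le\frac12$. Hence \eqref{eq:hard} and \eqref{eq:beta} with $b=7/8$ give
\[
|\la\phi,F\psi\ra|\lesssim\|(\alpha K_E)^{1/2}\phi\|\,\|(\alpha K_E)^{3/8}\psi\|,
\]
and the same with the two exponents exchanged. This proves \eqref{eq:F} when at least one of the vectors lies in the range of $1-\Pi$.

Now let $\phi,\psi$ be unit vectors in the range of $\Pi$, so that $\|p\phi\|,\|p\psi\|\lesssim\cE^{1/2}$. We have to show $|\la\phi,F\psi\ra|\lesssim\gamma$. Set $e_{ij}=e_i^*e_j$ and $Z_j=X-i\eta-2q\cdot p_j$. Then $e_j^*(X+\omega-i\eta)e_j=\tw+Z_j$, and two applications of the resolvent identity give
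\begin{align}\label{eq:expand}
e_i^*\cR_\omega e_j=\frac{e_{ij}}{\tw}-\frac{e_{ij}(X-i\eta)}{\tw^2}+\frac{2e_{ij}\,q\cdot p_j}{\tw^2}+\frac{Z_ie_i^*\cR_\omega e_jZ_j}{\tw^2}.
\end{align}
The matrix element of the last term is $O(\cE(\cE+q^2)\omega^{-1}\tw^{-2})$. Its integral is $O(\gamma)$ by the third bound in \eqref{eq:hard}. By the first two bounds in \eqref{eq:hard}, the second term contributes at most
\begin{align}\label{eq:Xterm}
(\gamma^{1/8}\cE+\eta)\int\omega^{-2}\D\mu_>\lesssim\gamma^{1/8}\cE\cdot\alpha^{7/8}\cE^{-1/8}+\eta\,\alpha\ell\le2\gamma.
\end{align}
For $i=j$ the third term is odd in $q$ and drops out, and the first term cancels the corresponding part of $Y$. For $i\ne j$ we average the third term over $(i,j,q)$ and $(j,i,-q)$. Its numerator becomes
\[
-e_{ij}\,q\cdot(p_i-p_j)=q^2e_{ij}-\tfrac12[X,e_{ij}],
\]
and the commutator is again bounded by \eqref{eq:Xterm}. After subtracting $Y$ we are left with
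\[
\sum_{i\ne j}\int\Big(\frac1\tw+\frac{q^2}{\tw^2}-\frac1\omega\Big)\la\phi,e_{ij}\psi\ra\,\D\mu_>=-\sum_{i\ne j}\int\frac{q^4}{\omega\tw^2}\la\phi,e_{ij}\psi\ra\,\D\mu_>.
\]
Since $qe_{ij}=[p_i,e_{ij}]$, we have $|\la\phi,e_{ij}\psi\ra|\lesssim\cE^{1/2}/|q|$. By \eqref{eq:hard} and \eqref{eq:beta} the last expression is $O(\alpha\cE^{1/2}\int_q\beta|q|)=O(\gamma)$. This proves \eqref{eq:F} and the lemma.
\end{proof}

\paragraph{Step 3. The resolvent.}
Let $0<\eta\le1/\ell$, $z=E+i\eta$ and $\theta=\gamma/\eta$. For a unit vector $\xi\in\mathscr H_n$ put $\phi_E=(h-z)^{-1}\xi$.

\begin{lemma}\label{lem:resolvent}
There is $\theta_0=\theta_0(n,R)\in(0,1)$ such that for $\theta\le\theta_0$
\begin{align}
\big\|(\HH_1-z)^{-1}J\xi-J\phi_E+\cR B^*J\phi_E\big\|^2\lesssim\theta^{3/2}\|\phi_E\|^2+r(E),
\end{align}
where $r(E)=\alpha^{3/2}\eta^{-2}\cE^{-1/2}+\alpha\cE^{-3}$. Moreover $\eta\int_{\theta\le\theta_0}r(E)\,\D E\lesssim\alpha\eta^{-1/2}$.
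\end{lemma}

\begin{proof}
The last claim follows by integrating over $\cE\le\eta\kappa$. Let $m_0=\lceil2\ell\rceil+3$, and for $0\le m\le m_0$ set
\begin{gather*}
\eta_m=\min\{\max(m,1)^4\eta,\ \cE/\ell\},\qquad\cR^{(m)}=(X-i\eta_m)^{-1},\\
M_m=C_0(m+1)^2M+16C_0^2(m+1)^4\gamma.
\end{gather*}
Then $\eta_0=\eta_1=\eta$, and Lemma \ref{lem:second} applies to each $\eta_m$. Since $\theta\ge\alpha$,
\begin{align}\label{eq:small}
(m+1)^4\big(\gamma/\eta_m+\alpha^{5/8}\big)\lesssim\sqrt\theta.
\end{align}
For small $\theta_0$, Lemma \ref{lem:second} therefore gives
\begin{align}\label{eq:Mm}
\|M_m\cR^{(m)}\|\le C\sqrt\theta\le\tfrac12,\qquad\|M_{m+1}^{1/2}\cR^{(m+1)}B^*\psi\|^2\le8C_0^2(m+1)^4\gamma\|\psi\|^2,
\end{align}
where $\psi$ is an $m$-pair state with $m<m_0$. In the second bound, the first summand of $M_{m+1}$ contributes at most $4C_0^2(m+1)^4\gamma$ by \eqref{eq:MRB}. The other summand contributes $O(\sqrt\theta\,(m+1)^2\gamma)$ by \eqref{eq:RB} and \eqref{eq:small}.

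On the $m$-pair sector define, by downward recursion,
\[
F_{m_0}=0,\qquad\cG_m=(X-i\eta_m+F_m)^{-1},\qquad F_m=U-B\cG_{m+1}B^*\quad(m<m_0).
\]
We claim that $F_m\prec M_m$. Whenever this holds, the Neumann series converges by \eqref{eq:Mm}. It shows that $\cG_m$ exists, maps into the form domain, and satisfies
\begin{align}\label{eq:Neumann}
\cG_m=\cR^{(m)}-\cR^{(m)}M_m^{1/2}\Theta_mM_m^{1/2}\cR^{(m)},\qquad\|\Theta_m\|\le2.
\end{align}
Insert this formula for $\cG_{m+1}$ into the definition of $F_m$. Then \eqref{eq:BRB} and \eqref{eq:Mm} give $F_m\prec C_0(m+1)^2M+16C_0^2(m+1)^4\gamma=M_m$. The claim follows by induction.

Now put $\psi_0=\cG_0J\xi$, $\psi_{m+1}=-\cG_{m+1}B^*\psi_m$ and $\psi=\sum_{m=0}^{m_0}\psi_m$. By construction,
\begin{align}\label{eq:residual}
(\HH_1-z)\psi=J\xi+i\sum_{m=2}^{m_0}(\eta_m-\eta)\psi_m+(U+B^*)\psi_{m_0}.
\end{align}
We have $\|\cR^{(m)}M_m^{1/2}\|^2\lesssim\sqrt\theta/\eta_m$. So \eqref{eq:Neumann} and \eqref{eq:Mm} imply
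\[
\|\psi_{m+1}+\cR^{(m+1)}B^*\psi_m\|^2\lesssim\sqrt\theta\ \frac{(m+1)^4\gamma}{\eta_{m+1}}\,\|\psi_m\|^2.
\]
Together with \eqref{eq:RB} and \eqref{eq:small} this gives
\[
\|\psi_1+\cR B^*\psi_0\|^2\lesssim\theta^{3/2}\|\psi_0\|^2,\qquad\|\psi_1\|^2\lesssim\theta\|\psi_0\|^2,\qquad\|\psi_{m+1}\|^2\lesssim\sqrt\theta\,\|\psi_m\|^2.
\]
For small $\theta_0$ we conclude that $\|\psi_{m+1}\|\le e^{-1}\|\psi_m\|$ and $\sum_{m\ge2}m^4\|\psi_m\|\lesssim\theta^{3/4}\|\psi_0\|$.

Apply $(\HH_1-z)^{-1}$ to \eqref{eq:residual}. The middle term contributes at most $\sum_{m\ge2}m^4\|\psi_m\|$. For the last term we use three bounds. First, $U+B^*\prec CK$ by Lemma \ref{lem:form}(b). Second, $\|(\HH_1-z)^{-1}K^{1/2}\|\lesssim\cE^{1/2}/\eta\le\kappa$ by admissibility. Third, $\|K^{1/2}\psi_{m_0}\|\lesssim\kappa^{1/2}m_0\|\psi_{m_0-1}\|$ by \eqref{eq:MRB}, since $K\lesssim\kappa M$ on this sector. The last term thus contributes $O(\kappa^2\|\psi_{m_0-1}\|)=O(\|\psi_2\|)$. Altogether,
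\[
\|(\HH_1-z)^{-1}J\xi-\psi_0+\cR B^*\psi_0\|^2\lesssim\theta^{3/2}\|\psi_0\|^2.
\]
Finally, \eqref{eq:Neumann} with $m=0$ and \eqref{eq:M} show that
\[
\|\psi_0-J\phi_E\|^2\lesssim\big(\gamma\eta^{-2}+\gamma^{1/2}\cE^{-2}\big)\big(\gamma\|\phi_E\|^2+\gamma^{1/2}\cE^{-2}\big)\lesssim\theta^{3/2}\|\phi_E\|^2+r(E).
\]
By \eqref{eq:RB} we may therefore replace $\psi_0$ by $J\phi_E$.
\end{proof}

\paragraph{Step 4. Return to the time evolution.}
Let $\|\xi\|=1$, $\|p\xi\|\lesssim1$ and $\eta\le1/\ell$. By Plancherel's theorem,
\begin{align}\label{eq:Plancherel}
2\pi\eta\int_0^\infty e^{-2\eta s}\|\Phi_1(s)\xi\|^2\D s=\eta\int_{\mathbb R}\|(\HH_1-z)^{-1}J\xi-J\phi_E\|^2\D E.
\end{align}
We show that this is $O(\alpha/\eta)$. Let $\cE_1=\theta_0\eta\kappa$. By Lemma \ref{lem:resolvent} and \eqref{eq:RB}, the region $\cE\le\cE_1$ contributes at most a constant times
\[
\alpha\int_{\cE\le\cE_1}\cE\|\phi_E\|^2\D E+\alpha\eta^{-1/2}\lesssim\frac\alpha\eta\la\xi,(C_1+|h|)\xi\ra+\alpha\ell\lesssim\frac\alpha\eta.
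\]
Here we used $\cE\le C_1+|x|+|x-E|$ for each spectral value $x$ of $h$. In the complementary region we use
\begin{align}\label{eq:tail}
\eta\int_{\cE>\cE_1}\frac{\D E}{|x-z|^2}\lesssim\frac{C_1+|x|}{\cE_1}\qquad(x\in\mathbb R,\ \cE_1>0).
\end{align}
This is trivial if $C_1+|x|\ge\cE_1/2$, and otherwise it holds because $|x-E|\ge\cE_1/2$. By admissibility, $\la J\xi,|\HH_1|J\xi\ra\lesssim1$. So each of the two vectors in \eqref{eq:Plancherel} contributes $O(1/\cE_1)=O(\alpha/\eta)$ in this region.

To remove the time average, take $\eta=1/(t+\ell)$. For $s\ge0$,
\[
\Phi_1(t+s)\xi_0=e^{-i\HH_1s}\Phi_1(t)\xi_0+\Phi_1(s)\xi(t),
\]
and hence $\|\Phi_1(t)\xi_0\|^2\le2\|\Phi_1(t+s)\xi_0\|^2+2\|\Phi_1(s)\xi(t)\|^2$. Average over $s\in[0,1/\eta]$ and apply the bound on \eqref{eq:Plancherel} to $\xi_0$ and to $\xi(t)$. The latter has bounded kinetic energy by energy conservation. This proves \eqref{eq:goal1}, and with it Theorem \ref{thm:main}.\qed

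\subsection{Proof of Proposition \ref{prop:lower}}

Let $Q=1-JJ^*$, so that $\mathcal D(t)=\sup_{s\le t}\|Q\Psi(s)\|$. By \eqref{eq:gap} it suffices to bound $\|Q\Phi(s)\|$ from below for $s\le\kappa$.

We first show that the impurities cannot screen each other completely. There is $a_0=a_0(n)\in(0,1)$ such that for all $y$, all unit vectors $e\in\mathbb R^d$ and $\alpha\le r\le1$,
\begin{align}\label{eq:rho}
L^{-d}\sum_{|q|\le r,\ q\cdot e\ge a_0r}|\rho_q|^2\ge a_0r^d.
\end{align}
Indeed, $\vartheta(q)=\prod_{a=1}^d(1-2|q_a|/r)_+$ is supported in $|q|\le r$ and has a nonnegative Fourier transform. Poisson summation gives $\sum_q\vartheta(q)e^{iq\cdot x}\ge0$ for all $x$. Therefore $L^{-d}\sum\vartheta|\rho_q|^2\ge nL^{-d}\sum\vartheta\gtrsim r^d$. The slab $|q\cdot e|<a_0r$ contributes $O(a_0r^d)$, and $|\rho_q|$ is even in $q$. This gives \eqref{eq:rho} for small $a_0$.

\paragraph{Proof of (a).}
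For $d=2,3$ let $\mathcal I$ be the set of pairs with $|q|\le1$ and $\sqrt\kappa\le\omega\le\kappa|q|$. For $d=1$ let it be the set of pairs with $\kappa^{-1/2}\le|q|\le1$; there $\omega\asymp\kappa|q|\asymp\sigma_q(\mathbb R)$. Define
\[
\Gamma_j=\sum_{\nu\in\mathcal I}\omega^{-j}u_{lk}b_\nu^*J\qquad(j=1,2).
\]
By \eqref{eq:lattice}, \eqref{eq:ohmic} and \eqref{eq:rho},
\[
\|\Gamma_2\|\lesssim\alpha,\qquad\|T_\delta^{1/2}\Gamma_2\|\lesssim\alpha^{3/4},\qquad\|[p^2,\Gamma_2]\xi(s)\|\lesssim\alpha,\qquad\|\Gamma_1\xi(s)\|^2\gtrsim\alpha\ell.
\]
For the last bound and $d=2,3$, use \eqref{eq:rho} with $r=1$; the logarithm comes from the $\omega$-integral. For $d=1$, each annulus $a_0r\le|q|\le r$ inside $\kappa^{-1/2}\le|q|\le1$ contributes $\gtrsim\alpha$, and there are $\gtrsim\ell$ disjoint ones.

From $i\partial_s\Phi=\HH\Phi+(\dG(u)+W)J\xi$ we obtain
\[
i\partial_s\la\Gamma_2\xi,\Phi\ra=\|\Gamma_1\xi\|^2+\la\Gamma_1\xi,Q\Phi\ra+\big\la\big([p^2,\Gamma_2]+(W+2\delta)\Gamma_2\big)\xi,\Phi\big\ra+\la\Gamma_2\xi,\dG(u)\Phi\ra.
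\]
For $s\le1$ we know that $\|\Phi\|^2\lesssim\alpha\ell$ and $\|K^{1/2}\Phi\|\lesssim1$. With Lemma \ref{lem:form}(b), the last two terms are thus $O(\alpha)$, and so is $\la\Gamma_2\xi,\Phi\ra$. Integrating over $[0,1]$ and writing $I^2=\int_0^1\|\Gamma_1\xi(s)\|^2\D s$, we get
\[
I^2\le I\sup_{s\le1}\|Q\Phi(s)\|+C\alpha.
\]
Since $I^2\gtrsim\alpha\ell$, this proves (a).

\paragraph{Proof of (b).}
Let $\phi_E=(h-z)^{-1}\xi_0$ and $\|F\|_\eta^2=\eta\int_{|E|\le E_0}\|F(E)\|^2\D E$. We have $\eta\int_{\mathbb R}\|\phi_E\|^2\D E=\pi$, so by \eqref{eq:tail} we can fix $E_0\lesssim1$ with $\|\phi_E\|_\eta^2\ge1$. Let $C_2\alpha\le\eta\le1/\ell$ with $C_2$ large. We first show that
\begin{align}\label{eq:FGR}
\|\cR B^*J\phi_E\|_\eta^2\gtrsim\alpha/\eta.
\end{align}
Let $\mathcal Q=\{q:|q|\le1,\ q\cdot P\ge a_0|P|\}$. For $q\in\mathcal Q$ and $1\le\omega\le E_0+C_1+1$ we have $g=1$ and $S\gtrsim\alpha$. Hence, for $|E|\le E_0$, the spectral theorem and \eqref{eq:lattice} give
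\begin{align}\label{eq:FGR2}
\|\cR B^*J\phi_E\|^2=\int\|(h+\omega-z)^{-1}\rho_q\phi_E\|^2\D\mu\gtrsim\frac\alpha\eta\,L^{-d}\sum_{q\in\mathcal Q}\|\one(h\le E-2)\rho_q\phi_E\|^2.
\end{align}
To remove the projection we use the identity
\[
(h-E+2q\cdot P)\rho_q=\sum_je^{-iq\cdot y_j}\big(h-E+q^2-2q\cdot(p_j-P)\big).
\]
The expectation of $h-2P\cdot\sum_jp_j+nP^2$ in $\xi(s)$ is conserved. The bound (A$w$) is invariant under boosts by lattice momenta. Hence \eqref{eq:boost} implies $\sum_j\|(p_j-P)\xi(s)\|^2\le Cc_*P^2$ for all $s$, with $C=C(n,R)$. By Plancherel's theorem the same bound holds for $\|(p_j-P)\phi_E\|_\eta^2$. Also $\|(h-E)\phi_E\|_\eta^2\le2\eta E_0\le1$ for large $\kappa$. If $c_*$ is small, then $a_0|P|\ge2$, and for $q\in\mathcal Q$ we obtain
\[
\|\one(h>E-2)\rho_q\phi_E\|_\eta^2\le\frac{\|(h-E+2q\cdot P)\rho_q\phi_E\|_\eta^2}{(2a_0|P|-2)^2}\le C(n,R)\,c_*.
\]
For small $c_*$, this bound, \eqref{eq:rho} and \eqref{eq:FGR2} prove \eqref{eq:FGR}. By Lemma \ref{lem:resolvent} it follows that
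\[
\|Q(\HH_1-z)^{-1}J\xi_0\|_\eta\ge c(\alpha/\eta)^{1/2}-C(\alpha/\eta)^{3/4}-C\alpha^{1/2}\eta^{-1/4}.
\]

Next we return to $\HH$. The resolvent identity and Lemma \ref{lem:dress} give
\[
\big\|\big((\HH-z)^{-1}-(\widetilde\HH-z)^{-1}\big)J\xi_0\big\|_\eta\lesssim\frac\alpha\eta\,\big\|(\widetilde\HH-z)^{-1}(\widetilde\HH+C)^{1/2}J\xi_0\big\|_\eta\lesssim\frac\alpha\eta.
\]
By \eqref{eq:layer}, both $\|(e^{\cS}-1)J\|$ and $\|e^{\cS}Qe^{-\cS}-Q\|$ are $O(\alpha^{1/2})$. For large $C_2$ and $\kappa$ all these errors are small compared with $(\alpha/\eta)^{1/2}$. Therefore
\[
2\pi\eta\int_0^\infty e^{-2\eta s}\|Q\Phi(s)\|^2\D s\ge\|Q(\HH-z)^{-1}J\xi_0\|_\eta^2\gtrsim\alpha/\eta.
\]
By \eqref{eq:goal}, the times $s>C_3/\eta$ account for at most half of this lower bound if $C_3$ is large. Choosing $\eta=C_3/t$, we get $\sup_{s\le t}\|Q\Phi(s)\|^2\gtrsim\alpha t$ for $C_3\ell\le t\le c\kappa$. The range $1\le t\le C_3\ell$ is covered by (a), and the range $t\ge c\kappa$ by the monotonicity of $\mathcal D$.\qed

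\section*{Appendix A}

\noindent\textbf{Proof of Lemma \ref{lem:form}.}
For $x\ge\delta$ and large $L$, the sums below over $\{\ve_l\le x\}$ are bounded by a constant times the corresponding integrals over $\{\ve_l\le2x\}$. That set lies in the shell $||l|-\kappa|\le2\alpha x$. The integral of $\la l-k\ra^{-a}$ over the sphere $|l|=r$ is $O(1)$ for $a>d-1$ and $O(\ln(2+r))$ for $a=d-1$, uniformly in $k$.

(a) For $d=2$ this gives the bound $\alpha x$. It also gives $(\alpha x)^{1/2}$, by the Cauchy--Schwarz inequality applied to $\la\cdot\ra^{-2}=\la\cdot\ra^{-3/4}\la\cdot\ra^{-5/4}$. For $d=3$ it gives $|\lambda|\ell\alpha x$ if $x\le\kappa^2$, while integration over a ball gives $|\lambda|\sqrt x$ if $x\ge\kappa^2$. Since $|\lambda|=\alpha^{1/2}$ in this case, (a) follows.

(b) In the same way, for $x\ge\delta$,
\[
L^{-d}\#\{k:\ve_k\le\min(x,\kappa)\}\lesssim\kappa^{d-2}\min(x,\kappa),\qquad\sup_kL^{-d}\sum_{\ve_l\le x}\varphi(l-k)^2\lesssim\min(\alpha x,1).
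\]
Decompose dyadically in $x\approx\max(\ve_l,\ve_k)+\delta$. The entries with $\min(\ve_l,\ve_k)\le\kappa$ then contribute at most $C\sum_{x\ \rm dyadic}\min(\alpha x,\kappa/x)\lesssim1$ to $\|a\|_*^2$. The remaining particle-hole entries contribute at most $CL^{-d}\sum_q\varphi(q)^2\int_{\omega\ge\kappa}\omega^{-1}\D\sigma_q$. This is $O(1)$ by \eqref{eq:Lindhard} and \eqref{eq:1d} below. To these two groups of entries we apply \eqref{eq:HS}.

All other entries conserve $\cN$ and have $\ve_l,\ve_k>\kappa$. To them we apply \eqref{eq:Schur} with $f_k=\ve_k$. The supremum in \eqref{eq:Schur} is $O(\alpha)$ for $d=2,3$ by (a), and $O(|\lambda|\alpha)=O(\alpha^{1/2})$ for $d=1$.\qed

\medskip
Integration of \eqref{eq:S} gives the static Lindhard function \cite[Chapter 4]{GV},
\begin{gather}
\int_0^\infty\frac{S(q,\omega)}\omega\,\D\omega=\frac{c_d}2\,\mathcal L_d\Big(\frac{|q|}{2\kappa}\Big),\label{eq:Lindhard}\\
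\mathcal L_1(x)=\frac1{2x}\ln\Big|\frac{1+x}{1-x}\Big|,\qquad\mathcal L_2(x)=1-(1-x^{-2})_+^{1/2},\qquad\mathcal L_3(x)=\frac{1+(1-x^2)\mathcal L_1(x)}2.\notag
\end{gather}
Thus $|\mathcal L_d(x)-1|\lesssim\min(1,x^2)$, for all $x$ if $d=2,3$ and for $x\le\frac12$ if $d=1$. For $d=1$ and $|q|>\kappa$ we use instead that $S\le1$ and $\int S\,\D\omega\lesssim\kappa^2$, which gives
\begin{align}\label{eq:1d}
\int_0^\infty\frac{S(q,\omega)}{\omega+\delta}\,\D\omega\lesssim\ell.
\end{align}
By \eqref{eq:lattice} and integration by parts, replacing $\D\sigma_q$ by $S\,\D\omega$ in the integral of a function $F$ costs $O_\kappa(L^{-1})(\|F\|_\infty+\operatorname{Var}F)$. In all our applications this tends to zero as $L\to\infty$, uniformly in $q$, $x$, $a$ and $\eta\ge\alpha$.

\medskip\noindent\textbf{Proof of Lemma \ref{lem:pairs}.}
By \eqref{eq:S}, $S\lesssim\alpha\omega/|q|$ everywhere for $d=3$, and $S\lesssim\sqrt\omega/|q|$ everywhere for $d=2$. We claim that
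\begin{align}\label{eq:distribution}
\int_0^x\frac S\omega\,\D\omega\lesssim\min(1,\alpha\beta x)\qquad(x\ge1).
\end{align}
The bound by one is \eqref{eq:Lindhard}. The other bound follows from the pointwise estimates if $d=3$ or $|q|\ge\kappa/2$. In the remaining case it follows from \eqref{eq:ohmic} if $x\le\kappa|q|$, and from the bound by one if $x\ge\kappa|q|$.

The same estimate holds for $\int_{[1,x]}\omega^{-1}\D\sigma_q$. Indeed, for $|q|\le4\kappa$ the right side is $\gtrsim\alpha^2$ and absorbs the lattice error. For $|q|>4\kappa$ the measure vanishes below $q^2/2$, and for $x\ge q^2/2$ the right side is $\gtrsim1$. Now \eqref{eq:hard} follows by integration by parts. For the first bound one splits the integral at $\omega=1/(\alpha\beta)$, and for the second at $\omega=\kappa$.

For $\omega\le x\le\kappa$ only $|q|\le4\kappa$ occurs, and $g^2S\lesssim\alpha\beta x$. For $d=2$ and $|q|\le\kappa/2$ this uses that $\omega\le\kappa|q|$ wherever $g\ne0$ and $\omega\le\kappa$, so that \eqref{eq:ohmic} applies. In the other cases it follows from the pointwise estimates. This proves \eqref{eq:soft}.

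For \eqref{eq:PV}, let $F(\omega)=(1-\chi_0(\omega/x))g^2S$, extended by zero to $\omega<0$. It is supported in $[0,x]$. Call $q$ exceptional if $|q|>\kappa/2$, or if $d=3$ and $|q|<\alpha x$. For all other $q$, $F$ is Lipschitz with constant $O(\alpha\beta)$ by \eqref{eq:ohmic}. Subtracting $F(a)\one(|\omega-a|\le x)$ then shows that
\[
\Big|\int\frac{F(\omega)\,\D\omega}{\omega-a-i\eta}\Big|\lesssim\alpha\beta x.
\]
For exceptional $q$, absolute values give the bound $C\alpha\beta x\ell$. These $q$ contribute only $O((\alpha x)^2)=O(1/\ell)$ to $\int_q\beta$, so \eqref{eq:PV} follows.\qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem:W}.}
Up to the term $q=0$, which is $O(L^{-d})$, we have
\[
W=\int_q\Big(\frac{c_d}2(|\rho_q|^2-n)+n\int\frac{S\,\D\omega}{\omega+q^2}\Big).
\]
For $d=1$ the momenta $|q|>\kappa$ contribute $O(\alpha^3)$ to $W$ and to $W_1$, and we omit them. In every dimension the momenta $|q|<q_0$ contribute $O(q_0)$ to $W$, and we omit them too. By \eqref{eq:Lindhard} and $\int_q\min(1,\alpha^2q^2)\lesssim\alpha$,
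\[
W=\int_q\int SY\,\D\omega+O(\alpha),\qquad W_1=\int_q\int(1-g^2)S\,\frac{|\rho_q|^2}\omega\,\D\omega+O(\alpha).
\]
Where $g\ne1$ we have $d\le2$ and $\omega\ge\kappa|q|/2$, so that $0\le|\rho_q|^2/\omega-Y\le nq^2/\omega^2\lesssim\alpha^2$. Replacing $|\rho_q|^2/\omega$ by $Y$ in $W_1$ thus costs $O(\alpha\int_q|q|)=O(\alpha)$. Hence
\[
W-W_1=\int_q\int g^2SY\,\D\omega+O(\alpha).
\]
For $d=2,3$ the claim now follows from \eqref{eq:distribution}. For $d=1$, a pair with $|q|\le\kappa$ has $|l+k|\ge2|l|-|q|\ge\kappa$ and therefore $g=0$. This proves $|W-W_1|\lesssim\alpha$. Together with \eqref{eq:1d} it also gives $\int(\omega+\delta)^{-1}\D\mu\lesssim\alpha^3\ell$.\qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem:Kronig}.}
Label the positive momenta by integers $j\ge1$, and let $n_j=a_j^*a_j$ and $N_+=\sum_jn_j$. Normal ordering gives
\[
\sum_{q>0}(\varrho_q^+)^*\varrho_q^+=\sum_j(j-1)n_j+\sum_{i+j=i'+j'}\one(i'>i)\,a_{i'}^*a_{j'}^*a_ja_i.
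\]
By the symmetry $(i,i')\leftrightarrow(j,j')$ we may replace $\one(i'>i)$ by $\frac12(1-\delta_{ii'})$. Since $\sum_{i+j=m}a_ja_i=0$ for every $m$, the quartic term equals $-\frac12N_+(N_+-1)$. With $j_F=L\kappa/2\pi$, the left side is therefore
\[
\sum_j(j-j_F)n_j-\sum_{j=1}^{N_+}(j-j_F)\le\sum_j(j-j_F)n_j-\sum_{1\le j\le j_F}(j-j_F)=\sum_j|j-j_F|\,c_j^*c_j.
\]
This is at most $L\alpha T/2\pi$, because $||k|-\kappa|\le\alpha\ve_k$. The negative momenta are treated in the same way.\qed

\medskip\noindent\textbf{Proof of the bound in Remark 1.2.}
Let $d=2,3$, as in \cite{MP}. By the proof of Lemma \ref{lem:W},
\[
|W-W^{\rm MP}|\lesssim\alpha+\int_q\int\frac S\omega\,\frac{\la q\ra^2}{\omega+\la q\ra^2}\,\D\omega.
\]
Split the inner integral at $\omega=\kappa^2$. By \eqref{eq:distribution} it is $O(\min\{1,(\alpha\beta\ell+\alpha^2)\la q\ra^2\})$. The momenta $|q|\le\kappa$ thus contribute $O(\alpha\ell^2)$ and the others $O(\alpha)$. For $d=1$ we omit $|q|>\kappa$ as before. The inner integral is then $O(\min\{1,\alpha\la q\ra^2/|q|\})$, which gives $O(\alpha\ell)$.\qed

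\begin{thebibliography}{99}

\bibitem{Anderson} P.~W. Anderson, Infrared catastrophe in Fermi gases with local scattering potentials, Phys. Rev. Lett. 18 (1967), 1049.

\bibitem{CMMP} E. C\'ardenas, J.~K. Miller, D. Mitrouskas and N. Pavlovi\'c, Emergence of fermion-mediated interactions in Bose-Fermi mixtures, arXiv:2502.18678.

\bibitem{DeSalvo} B.~J. DeSalvo, K. Patel, G. Cai and C. Chin, Observation of fermion-mediated interactions between bosonic atoms, Nature 568 (2019), 61.

\bibitem{Edri} H. Edri, B. Raz, N. Matzliah, N. Davidson and R. Ozeri, Observation of spin-spin fermion-mediated interactions between ultracold bosons, Phys. Rev. Lett. 124 (2020), 163401.

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation, Comm. Pure Appl. Math. 53 (2000), 667.

\bibitem{FLLS} R.~L. Frank, M. Lewin, E.~H. Lieb and R. Seiringer, A positive density analogue of the Lieb--Thirring inequality, Duke Math. J. 162 (2013), 435.

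\bibitem{GV} G.~F. Giuliani and G. Vignale, \emph{Quantum Theory of the Electron Liquid}, Cambridge University Press, 2005.

\bibitem{HP} D.~V. Hoang and P. Pickl, Effective polaron dynamics of an impurity particle interacting with a Fermi gas, arXiv:2406.08028.

\bibitem{JMPP} M. Jeblick, D. Mitrouskas, S. Petrat and P. Pickl, Free time evolution of a tracer particle coupled to a Fermi gas in the high-density limit, Commun. Math. Phys. 356 (2017), 143.

\bibitem{JMP} M. Jeblick, D. Mitrouskas and P. Pickl, Effective dynamics of two tracer particles coupled to a Fermi gas in the high-density limit, in \emph{Macroscopic Limits of Quantum Systems}, Springer, 2018.

\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258.

\bibitem{Kronig} R. de L. Kronig, Zur Neutrinotheorie des Lichtes III, Physica 2 (1935), 968.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, Commun. Math. Phys. 244 (2004), 455.

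\bibitem{LS} J. Lukkarinen and H. Spohn, Weakly nonlinear Schr\"odinger equation with random initial data, Invent. Math. 183 (2011), 79.

\bibitem{MP} D. Mitrouskas and P. Pickl, Effective pair interaction between impurity particles induced by a dense Fermi gas, arXiv:2105.02841.

\bibitem{RK} M.~A. Ruderman and C. Kittel, Indirect exchange coupling of nuclear magnetic moments by conduction electrons, Phys. Rev. 96 (1954), 99.

\bibitem{Schoen} K. Sch\"on, \emph{On the Effective Dynamics of Impurity Particles in Interacting Fermionic Many-Body Systems}, Dissertation, Universit\"at T\"ubingen, 2026.

\bibitem{SW} J.~R. Schrieffer and P.~A. Wolff, Relation between the Anderson and Kondo Hamiltonians, Phys. Rev. 149 (1966), 491.

\end{thebibliography}

\end{document}
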